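# Uniqueness and rigidity of the core model below a Woodin cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siskind characterized the core model $K$ abstractly, assuming either a proper class of measurable cardinals or the nonexistence of $0^{\P}$. We characterize $K$ assuming only that there is no inner model with a Woodin cardinal. Under the same hypothesis we prove that $K$ is rigid, which he left open, and we give an equivalent of $V=K$ that does not mention fine structure. We also confirm his suspicion that $K$ need not embed definably into $K^W$ for close inner models $W$.

## 1. Introduction

An inner model is a transitive proper class model of ZFC. Classes are definable from parameters, and statements about them are schemes. Let **NW** say that there is no inner model with a Woodin cardinal. Under NW, Jensen and Steel [JS] constructed the core model $K$.

An inner model $W$ is *close at* $\lambda$ if $\lambda$ is singular or measurable in $W$ and $\lambda^{+W}=\lambda^+$. It is *close* if it is close at every measurable cardinal and every singular strong limit cardinal.

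### Previous results

The best previous uniqueness theorems I know of are due to Siskind [Si].

* Under NW and a proper class of measurable cardinals, $K$ is the unique inner model that "resembles the core model" at every pair of measurables [Si, 3.22].
* If $0^{\P}$ does not exist, $K$ is the unique inner model that resembles the core model in the following global sense [Si, 4.23]. The model $M$ has a local definition, whose interpretation in $W$ we write $M^W$. Provably, $M$ is close, $M\models V=\mathrm{HOD}$, $M^M=M$, and there are uniformly definable elementary embeddings $M\to M^W$ for all close $\Sigma_2$-definable $W$.

A definition is *local* if there is a formula $\vartheta$ that defines $H_\mu^M$ over $H_\mu$ for every strong limit cardinal $\mu$.

Rigidity of $K$ was known under stronger smallness hypotheses, such as the nonexistence of $0^{\P}$ (see [Z]), and for $K$ built up to a measurable cardinal [St1]. Siskind records it as open under NW alone [Si, §4]. He also suspects that the embeddings $K\to K^W$ may fail to exist under NW.

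### New results

Write $M\sqsubseteq N$ if every $V_\alpha^M$ embeds elementarily into some $V_\beta^N$. Let **Min** be the following sentence.

> If $\lambda=\beth_\lambda$ has cofinality $\omega_1$, $A$ is a set of ordinals, and $L[A]$ is close at $\lambda$, then $V_\lambda$ embeds elementarily into a transitive set of height $\lambda$ belonging to $L[A]$.

**Theorem A (NW).** $K$ is the unique close inner model $M$ of Min such that $M\sqsubseteq P$ for every close inner model $P$ of Min.

This describes $K$ without premice and without an auxiliary operator $W\mapsto M^W$. The next theorem is the version with an operator.

**Theorem B (NW).** Suppose a formula locally defines, in each inner model $U$, a close inner model $M^U$ of $U$. Put $M=M^V$ and assume:

* **(a)** $M^M=M$.
* **(b)** $M\sqsubseteq M^W$ for every close $\Sigma_2$-definable $W$.
* **(c)** The following holds inside $M$. For every close $\Sigma_2$-definable $W$, there are arbitrarily large $\alpha=\beth_\alpha$ of uncountable cofinality such that $V_\alpha$ embeds elementarily into $V_\alpha^{M^W}$.

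Then $M=K$. Conversely, the definition of $K$ satisfies (a)–(c).

Siskind's global axioms imply (a)–(c). For (c), restrict his embedding at one of its closure points of cofinality $\omega_1$. Thus Theorem B weakens both the axioms and the hypothesis of his second theorem.

**Theorem C (NW).** Min is equivalent to $V=K$.

**Theorem D (NW).** For every $\theta$ and all sufficiently large $\alpha$, every elementary embedding $V_\alpha^K\to V_\beta^K$ is the identity on $\theta$. In particular, there is no nontrivial elementary embedding $K\to K$.

**Theorem E.** Suppose $M_1^\#$ exists and is fully iterable. Then there is a transitive model of ZFC + NW with a close $\Sigma_2$-definable inner model $W$ for which no elementary embedding $K\to K^W$ is definable, even from parameters.

So Siskind's global axioms cannot be kept unchanged under NW.

We use Steel's methods of thick hulls and phalanx comparison [St1, §§5, 8]. The obstacle to rigidity noted in [Si] is that an embedding of $K$ need not act on the soundness witnesses for $K$. The main new step, Lemma 4.1, gets around this by a pigeonhole argument on countable substructures of the witnesses.

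## 2. Background

Assume NW through Section 6. Cofinalities and successors without superscripts are computed in $V$.

We use Mitchell–Steel premice and the standard comparison and copying arguments of [St2]. A *mouse* is a fully iterable premouse. An ordinal is *measurable in* a premouse if it is the critical point of a total extender on its sequence. A premouse is *plain* if it is passive, satisfies $\mathrm{ZFC}^-$, has a largest cardinal, and has no Woodin cardinal.

In a *phalanx* $(W,R,\nu)$, the premice $W,R$ are plain, $\nu$ is a limit cardinal of both, and $W|\nu=R|\nu$. Trees on it start from $R$, use extenders of length $>\nu$, and apply those with critical point $<\nu$ to $W$.

**Fact 2.1** ([St1, §§2, 6], [JS]; see also [Si, 2.3–2.4]). A plain premouse or a phalanx is iterable if its countable elementary substructures are. Normal trees on it then have unique cofinal wellfounded branches. Iterability of a plain premouse is absolute between $V$ and inner models containing it. Hence so is the comparison of two plain mice.

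**Fact 2.2.**

1. $K$ is an iterable proper class premouse, and $\lambda^{+K}=\lambda^+$ for singular $\lambda$. Both NW and $K$ are invariant under set forcing [JS].
2. For strong limit $\mu$, the premouse $K|\mu$ is uniformly definable over $H_\mu$ [Si, 2.7].
3. $K$ is close ([JS], [MS]; see [Si, 2.10] and the corrections to [MS] in [SZ]).

We also use the definition of $K$, recalled as Fact 3.3.

## 3. Good mice

Call $\lambda$ *suitable* if it is a singular strong limit cardinal of uncountable cofinality. Fix such a $\lambda$ and put $\tau=\operatorname{cf}\lambda$.

A subset of $\lambda^+$ is *thick* if it contains all points of cofinality $\tau$ in some club. Any intersection of $\lambda$ thick sets is thick. A map *fixes a thick set* if it fixes each element of one.

A *$\lambda$-mouse* is a plain mouse of height $\lambda^+$ with largest cardinal $\lambda$. A $\lambda$-mouse $W$ is *good* if $\operatorname{cf}^W(\alpha)$ is not measurable in $W$, both for $\alpha=\lambda$ and for a thick set of $\alpha$.

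If an inner model $U$ is close at $\lambda$, then $K^U|\lambda^+$ is a $\lambda$-mouse by Facts 2.1 and 2.2. We cannot assume that it is good, even for $U=V$.

The first two lemmas are essentially from [JS, §4].

**Lemma 3.1.** Let $W,R$ be good $\lambda$-mice. Compare $W$ with $R$, or with an iterable phalanx $(W,R,\nu)$ where $\nu<\lambda$. The comparison ends before stage $\lambda^+$ in a common last model. Neither main branch drops, and both branch embeddings fix a thick set.

*Proof.* By the initial segment condition, an extender applied without dropping has a critical point that is measurable in the model to which it is applied. So a nondropping branch embedding is continuous at each ordinal whose cofinality in the root is not measurable there. In particular, it is continuous at $\lambda$.

By induction, at each stage $\xi<\lambda^+$ a nondropping model has largest cardinal $\gamma_\xi<\lambda^+$ and height $\lambda^+$. Indeed, by continuity, the ordinals below the next image of $\gamma_\xi$ are represented by functions in $\mathcal M_\xi|\gamma_\xi$, a set of size $\lambda$. Models after a drop have size at most $\lambda$.

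Suppose the comparison lasts $\lambda^+$ stages. The lengths of the extenders used are then unboundedly many cardinals of the common part, so neither side is eventually constant. On a tail of each cofinal branch, the critical points and their subsets lie in structures of size at most $\lambda$, namely $\mathcal M_\xi|\gamma_\xi$ or the dropped model. The usual reflection argument at $\lambda^+$ therefore gives compatible extenders used on opposite sides, which is impossible.

So the comparison ends earlier. One last model is reached without dropping and is an initial segment of the other. It has height $\lambda^+$, so the two are equal and neither side drops. Each branch embedding fixes those of its closure points that lie in the thick set witnessing goodness of its root. ∎

For good $W$, put $\operatorname{Def}^W=\bigcap\{\operatorname{Hull}^W(\Gamma):\Gamma\text{ thick}\}$. Hulls are fully elementary and uncollapsed.

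**Lemma 3.2.** The transitive collapse $\tilde K_\lambda$ of $\operatorname{Def}^W$ is a good $\lambda$-mouse and does not depend on $W$. The uncollapse $\pi_W:\tilde K_\lambda\to W$ fixes $\lambda$ and a thick set. Moreover, $\tilde K_\lambda=\operatorname{Hull}^{\tilde K_\lambda}(\Gamma)$ for every thick $\Gamma$.

*Proof.* Intersecting $\lambda$ thick sets, find a thick $\Gamma$ with $\operatorname{Hull}^W(\Gamma)\cap\lambda=\operatorname{Def}^W\cap\lambda$. Let $\Gamma'\subseteq\Gamma$ be thick and let $x\in\operatorname{Hull}^W(\Gamma)$. Take $\alpha\in\Gamma'$ with $x\in W|\alpha$, and let $f:\lambda\to W|\alpha$ be the least surjection in $W$. The least $f$-preimage of $x$ is in $\operatorname{Def}^W$, so $x\in\operatorname{Hull}^W(\Gamma')$. Hence $\operatorname{Def}^W=\operatorname{Hull}^W(\Gamma')$ for all thick $\Gamma'\subseteq\Gamma$.

The collapse thus has height $\lambda^+$ and largest cardinal $\lambda$. The map $\pi_W$ fixes each $\alpha\in\Gamma$ with $\operatorname{otp}(\operatorname{Def}^W\cap\alpha)=\alpha$. Goodness and the last assertion follow by elementarity.

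Finally, compare two good mice $W,W'$ to a common model $Q$. For a sufficiently small thick $\Gamma$, both $\operatorname{Def}^W$ and $\operatorname{Def}^{W'}$ are isomorphic to $\operatorname{Hull}^Q(\Gamma)$. ∎

The mouse $\tilde K_\lambda$ is the model $\tilde K(\tau,\lambda^+)$ of Jensen and Steel, who obtain $K$ by piecing these models together.

**Fact 3.3** ([JS, §6]). If $\tau\ge\omega_3$, then $\tilde K_\lambda|\tau=K|\tau$.

A *simple iteration* is a linear iteration of set length by total measures of Mitchell order zero, with strictly increasing critical points $\eta_\xi$. Its embedding $l:P\to M$ has the following two properties.

**(S1)** If $\mu$ is measurable in $M$, each $X\subseteq[\mu]^{<\omega}$ in $M$ has the form $l(f)(a)$ with $a\in[\mu]^{<\omega}$.

Indeed, no $\eta_\xi$ is measurable in $M$, so $\mu$ is not among them. The set $X$ belongs to the model reached after using all $\eta_\xi<\mu$. That model is generated by these critical points and the image of $P$, and the rest of the iteration has critical point above $\mu$.

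**(S2)** If $\alpha\in P$ is a limit ordinal and $\eta=\operatorname{cf}^P(\alpha)$, then $\operatorname{cf}^M(\sup l[\alpha])=\sup l[\eta]$.

Indeed, if $f\in P$ maps $\eta$ increasingly and cofinally into $\alpha$, then $l(f)\restriction\sup l[\eta]$ is cofinal in $\sup l[\alpha]$. The ordinal $\sup l[\eta]$ is either $l(\eta)$ or some $\eta_\xi$, so it is regular in $M$.

**Lemma 3.4.** Let $P$ be a $\lambda$-mouse.

1. If $l:P\to M$ is a simple iteration with $l[\lambda]\subseteq\lambda$, then $M|\lambda^+$ is a $\lambda$-mouse. If also $\operatorname{cf}^P(\lambda)$ is not measurable in $P$, then $l(\lambda)=\lambda$ and $M=M|\lambda^+$.
2. For each $\rho<\lambda$ there is such an iteration, with all critical points $\ge\rho$ and of cofinality $\tau$, for which $P[\rho]:=M|\lambda^+$ has no measurable $\ge\rho$ of cofinality $\tau$. In particular, $P[0]$ is good.

*Proof.* (1) The map $A\mapsto l(A)\cap\lambda$ is injective on $\mathcal P(\lambda)^P$. So $M$ has $\lambda^+$ subsets of $\lambda$, and $\lambda^{+M}=\lambda^+$ by acceptability. In the second case $l$ is continuous at $\lambda$.

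(2) At each stage, use the order zero measure on the least measurable in $[\rho,\lambda)$ of cofinality $\tau$, and stop when there is none. The critical points increase, so this stops by stage $\lambda$.

Fix an infinite $\zeta<\lambda$ and put $\sigma=(2^{|\zeta|})^+<\lambda$. Counting representations gives $l_{0\xi}(\zeta)<\sigma$ for $\xi<\sigma$. Hence $l(\zeta)<\sigma$ unless $\eta_\xi$ is defined and at most $l_{0\xi}(\zeta)$ for all $\xi<\sigma$.

In that case, Fodor's lemma gives a stationary set $S\subseteq\sigma$ of points of cofinality $\omega$ with $l_{\xi\xi'}(\eta_\xi)=\eta_{\xi'}$ for $\xi<\xi'$ in $S$. If $\xi\in S$ is a limit point of $S$, then $\eta_\xi=\sup_{\xi'<\xi}\eta_{\xi'}$ has cofinality $\omega$. This contradicts $\tau>\omega$. ∎

**Lemma 3.5.** Let $P$ be a $\lambda$-mouse that is not good. There are a good $\lambda$-mouse $W$ and an ordinal $\zeta<\lambda$, inaccessible in both, such that $W|\zeta=P|\zeta$ and

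$$\text{for every thick }\Gamma\text{, some }\alpha\in\Gamma\cup\{\lambda\}\text{ of cofinality }\tau\text{ has }\operatorname{cf}^W(\alpha)=\zeta.\tag{$*$}$$

*Proof.* Let $\eta=\operatorname{cf}^P(\lambda)$. If $\eta$ is measurable in $P$, take the ultrapower by its order zero measure and cut at $\lambda^+$ to obtain $P_1$. Otherwise put $P_1=P$. By (S2), $\operatorname{cf}^{P_1}(\lambda)=\eta$, and $\eta$ is not measurable in $P_1$.

Next let $\rho$ be the least measurable of $P_1$ for which
$$S_\rho=\{\alpha<\lambda^+:\operatorname{cf}\alpha=\tau,\ \operatorname{cf}^{P_1}(\alpha)=\rho\}$$
is stationary. If there is none, then $W=P_1$ is good. Otherwise put $W=P_1[\rho]$, with iteration map $l:P_1\to W$.

To see that this $W$ is good, let $\alpha$ have cofinality $\tau$ and be closed under $l$. If $\operatorname{cf}^W(\alpha)$ is measurable in $W$, it is below $\rho$. By (S2) it then equals $\operatorname{cf}^{P_1}(\alpha)$ and is measurable in $P_1$. This does not happen for $\alpha=\lambda$, and by minimality of $\rho$ it happens only nonstationarily often.

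Since $P$ is not good, at least one of the two steps is nontrivial. Let $\zeta$ be the least critical point used. If $\zeta=\eta$, then $\alpha=\lambda$ witnesses $(*)$. If $\zeta=\rho$, any closure point of $l$ in $S_\rho\cap\Gamma$ does. ∎

**Proposition 3.6.** If $U$ is a close inner model, then $K\sqsubseteq K^U$.

*Proof.* Given a $K$-cardinal $\gamma$, choose a suitable $\lambda$ with $\tau>\max(\gamma,\omega_3)$, and let $P=K^U|\lambda^+$. It suffices to embed $K|\gamma=\tilde K_\lambda|\gamma$ elementarily into $P|\beta$ for a $P$-cardinal $\beta$.

If $P$ is good, use $\pi_P$. Otherwise take $W,\zeta$ from Lemma 3.5, and take $\alpha$ as in $(*)$ fixed by $\pi_W$. Then
$$\zeta=\pi_W(\operatorname{cf}^{\tilde K_\lambda}(\alpha))\ge\pi_W(\tau)>\pi_W(\gamma).$$
So $\pi_W(K|\gamma)=P|\pi_W(\gamma)$, as required. ∎

## 4. The main lemma

**Lemma 4.1.** For every uncountable limit cardinal $\theta$ there is $\tau_\theta>\theta$ with the following property. Suppose that

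* $\lambda$ is suitable and $\operatorname{cf}\lambda\ge\tau_\theta$;
* $M$ is a simple iterate of $K$, possibly $K$ itself, with all critical points above $\theta$;
* $\beta$ is a cardinal of $M$, and $e:\tilde K_\lambda\to M|\beta$ is elementary.

Then $e$ is the identity on $\theta$.

*Proof.* **Step 1: choosing $\tau_\theta$.** A *type* is a triple $(N,\bar\theta,\sigma)$, where $N$ is a countable premouse, $\bar\theta\in N$, and $\sigma:N|\bar\theta\to K|\theta$. For suitable $\lambda$ of cofinality above $\theta$, let $t(\lambda)$ be the set of types for which $\sigma$ extends to an elementary map $N\to\tilde K_\lambda$ sending $\bar\theta$ to $\theta$.

The types form a set, so $t$ has only set many values. By Replacement there is $\tau_\theta>\theta$ such that

$$\operatorname{cf}\lambda\ge\tau_\theta\ \Longrightarrow\ t(\lambda')=t(\lambda)\text{ for suitable }\lambda'\text{ of arbitrarily large cofinality.}$$

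**Step 2: passing to a larger mouse.** Let $\lambda,M,\beta,e$ be as in the statement, and suppose $\kappa=\operatorname{crit}(e)<\theta$. Both $\tilde K_\lambda$ and $M$ extend $K|\theta$. So $\kappa$ is inaccessible in $K$, and $\nu=e(\kappa)$ is inaccessible in $M$. Let $E$ be the $(\kappa,\nu)$-extender derived from $e$. It measures all subsets of $\kappa$ in $K$.

Let $\chi$ be a cardinal above $\beta$, above the length of the iteration $K\to M$, and above the indices of its measures. Choose $\lambda'$ with $t(\lambda')=t(\lambda)$ and $\tau'=\operatorname{cf}\lambda'>2^\chi$. Put $H=\tilde K_{\lambda'}$.

Since $H|\tau'=K|\tau'$, the same iteration can be applied to $H$. This gives $l:H\to H^*$, where $H^*|\beta=M|\beta$ and $\beta$ is a cardinal of $H^*$. Also let
$$i_E:H\to R=\operatorname{Ult}(H,E).$$
Then $i_E(\kappa)=\nu$ and $R|\nu=e(K|\kappa)=H^*|\nu$.

**Step 3: $R$ is a mouse and $(H^*,R,\nu)$ is iterable.** Take a countable elementary substructure of a large rank initial segment containing these objects. Let $\sigma_0$ be its uncollapse, and write bars for preimages.

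Since $t(\lambda')=t(\lambda)$, there is an elementary $\sigma:\bar H\to\tilde K_\lambda$ agreeing with $\sigma_0$ on $\bar H|\bar\theta$. Define $\sigma_1:\bar R\to M|\beta$ by
$$\sigma_1([a,f]_{\bar E})=e(\sigma(f))(\sigma_0(a)).$$
For $X\subseteq[\bar\kappa]^{|a|}$ in $\bar H$ we have $\sigma(X)=\sigma_0(X)$, and therefore
$$X\in\bar E_a\iff\sigma_0(a)\in e(\sigma(X)).$$
By Łoś's theorem, $\sigma_1$ is well defined and elementary. It sends $\bar\nu$ to $\nu$. Elements of $\bar R|\bar\nu$ are represented by functions in $\bar H|\bar\theta$, so $\sigma_1$ agrees with $\sigma_0$ on $\bar R|\bar\nu$.

Thus $\bar R$ embeds into the mouse $H^*|\beta$. Moreover, the pair $(\sigma_0\restriction\bar H^*,\sigma_1)$ copies trees on $(\bar H^*,\bar R,\bar\nu)$ to trees on $H^*$. As the substructure was arbitrary, $R$ is wellfounded, and Fact 2.1 gives both assertions.

**Step 4: comparison.** The maps $l$ and $i_E$ send $\lambda'$ into itself and are continuous at all ordinals of cofinality $\tau'$. So they fix $\lambda'$ and a thick subset of $\lambda'^+$, and $H^*,R$ are good $\lambda'$-mice.

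Compare $H^*$ with $(H^*,R,\nu)$ using Lemma 3.1. Let $i:H^*\to Q$ be the branch embedding on the first side, and let $k$ be the one on the phalanx side. Every extender $F$ used has length above the cardinal $\nu$, so its natural length $\nu(F)$ is at least $\nu$. By Lemma 3.2, two elementary maps $H\to Q$ that fix thick sets are equal.

Suppose the main branch on the phalanx side has root $H^*$. Then $\operatorname{crit}(k)<\nu$ and $i\circ l=k\circ l$. Let $\mu$ be the least ordinal moved by $i$ or $k$. It is measurable in $H^*$. By (S1), $i$ and $k$ agree on all subsets of $[\mu]^{<\omega}$ in $H^*$. So both have critical point $\mu$, and the first extenders on the two main branches are compatible. This is impossible in a comparison.

Hence the root is $R$. Thus $\operatorname{crit}(k)\ge\nu$ if $k$ is nontrivial, and
$$i\circ l=k\circ i_E.$$
Since $l$ is the identity on $K|\theta$, we get $\operatorname{crit}(i)=\kappa$. Let $F$ be the first extender on the branch giving $i$. For $a\in[\nu]^{<\omega}$ and $X\subseteq[\kappa]^{|a|}$ in $K$,
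$$X\in F_a\iff a\in i(X)\iff a\in k(i_E(X))\iff X\in E_a.$$
So $F\restriction\nu=E$.

By the initial segment condition, for each limit cardinal $\xi\in(\kappa,\nu)$ of $H^*$, the trivial completion of $E\restriction\xi$ is on the sequence of $H^*|\nu$. For every $f:\kappa\to\kappa$ in $H^*$,
$$i_{E\restriction\xi}(f)(\kappa)\le e(f)(\kappa)<\nu.$$
As $\nu$ is inaccessible in $H^*$, these extenders witness that $\kappa$ is Shelah, hence Woodin, in $H^*$. This contradicts plainness. ∎

**Corollary 4.2.** Let $\theta,\lambda$ be as in Lemma 4.1.

1. If $\beta$ is a $K$-cardinal and $j:K|\lambda^+\to K|\beta$ is elementary in the language of premice, then $j$ is the identity on $\theta$.
2. If $K|\lambda^+$ is good, then $\theta\subseteq\operatorname{Def}^{K|\lambda^+}$.

*Proof.* (1) Let $W=(K|\lambda^+)[0]$. The critical points of the iteration producing $W$ are at least $\operatorname{cf}\lambda>\theta$. Copy this iteration by $j$ to a simple iteration $K\to M$, whose critical points are also above $\theta$.

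The last copy map restricts to an elementary $j^*:W\to M|\beta^*$, where $\beta^*$ is an $M$-cardinal, and $j^*\restriction\theta=j\restriction\theta$. By Lemma 4.1, $j^*\circ\pi_W$ is the identity on $\theta$. Elementary maps do not decrease ordinals, so both factors are the identity on $\theta$.

(2) Apply Lemma 4.1 to $\pi_{K|\lambda^+}$. ∎

## 5. The axiom $V=K$

The following contains Theorem C. The implication from (2) to (1) is a form of a theorem of Steel; see [FeS, Lemma 4.12].

**Theorem 5.1.** The following are equivalent.

1. $V=K$.
2. For each suitable $\lambda$ of cofinality $\omega_1$, $H_{\lambda^+}$ is the universe of a mouse.
3. Min.
4. For arbitrarily large $\alpha=\beth_\alpha$ of uncountable cofinality, $V_\alpha$ embeds elementarily into a transitive set in $K$ of height $\alpha$.

If they hold, the mouse in (2) must be $K|\lambda^+$.

*Proof.* (1)⇒(2) follows from acceptability.

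**(2)⇒(3).** Let $\lambda$ be suitable of cofinality $\omega_1$, and let $N$ be a mouse with universe $H_{\lambda^+}$. It computes cofinalities correctly, so it is a good $\lambda$-mouse.

First, *$N$ has no proper elementary substructure of size $\lambda^+$*. This is the argument of Erdős, Hajnal and Rado [EHR]. List the subsets of $\lambda^+$ of size $\lambda$ as $\langle A_\xi:\xi<\lambda^+\rangle$ in the order of construction of $N$. For $\beta\in[\lambda,\lambda^+)$, let $c_\beta:\beta\to\beta$ be the least function with $c_\beta[A_\xi]=\beta$ whenever $\xi<\beta$ and $A_\xi\subseteq\beta$. One exists because $\lambda$ sets of size $\lambda$ have pairwise disjoint subsets of size $\lambda$. The map $\beta\mapsto c_\beta$ is definable over $N$. If $X\prec N$ has size $\lambda^+$, it includes some $A_\xi$, so $\beta=c_\beta[A_\xi]\subseteq X$ for all large $\beta\in X$. Thus $X=N$.

Second, *$N$ embeds elementarily into every $\lambda$-mouse*. Given a good $W$, Lemma 3.1 gives $i:N\to Q$ and $k:W\to Q$ fixing a thick set $\Gamma$. Since $N=\operatorname{Hull}^N(\Gamma)$, we have $\operatorname{ran}(i)\subseteq\operatorname{ran}(k)$. So $k^{-1}\circ i:N\to W$ is elementary and fixes $\Gamma\cup\{\lambda\}$ pointwise. Consequently $\operatorname{cf}^W(\alpha)=\omega_1^W$ for all $\alpha\in\Gamma\cup\{\lambda\}$ of cofinality $\omega_1$. Thus no good $W$ satisfies $(*)$ with $\zeta$ inaccessible in $W$. By Lemma 3.5, every $\lambda$-mouse is good, and the assertion follows.

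Now let $\lambda,A$ be as in Min. Embed $N$ into $K^{L[A]}|\lambda^+$ and restrict to $V_\lambda$, the universe of $N|\lambda$. This is the required embedding.

**(3)⇒(4).** Let $\lambda=\beth_\lambda$ have cofinality $\omega_1$, and let $A\in K$ be a set of ordinals coding $V_{\lambda+\omega}^K$. Since $K$ is close, $L[A]$ is close at $\lambda$. Apply Min and note that $L[A]\subseteq K$.

**(4)⇒(1).** Let $A\subseteq\theta$, where $\theta$ is an uncountable limit cardinal. Take $j:V_\alpha\to N\in K$ as in (4), with $\alpha>\tau_\theta$. We show that $j\restriction\theta\in K$. Then $A=\{\xi<\theta:j(\xi)\in j(A)\}\in K$, which suffices.

Choose a cardinal $\rho\in(\tau_\theta,\alpha)$ of cofinality $\omega$ that is closed under $j$. Then $j(\rho)=\rho$. Put $\tau=\rho^+$ and $\lambda=\beth_\tau<\alpha$, so $\lambda$ is suitable of cofinality $\tau$. Since $\rho^{+N}\le\rho^+$, $\beth_\tau^N\le\beth_\tau$ and $\lambda^{+N}\le\lambda^+$, the map $j$ fixes $\tau$, $\lambda$ and $\lambda^+$.

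Therefore $j$ fixes each of its closure points $\gamma<\lambda^+$ of cofinality $\tau$. For these $\gamma$, including $\lambda$, we have $\operatorname{cf}^N(\gamma)=\tau$. As $N\subseteq K$, also $\operatorname{cf}^K(\gamma)=\tau=\rho^{+K}$. Hence $K|\lambda^+$ is good.

Let $P=j(K|\lambda^+)\in K$. Suppose a countable premouse $\bar P$ embeds elementarily into $P$. Then $\bar P=j(\bar P)$ is countable in $N$, and by absoluteness of wellfoundedness $N$ contains such an embedding. By elementarity, $\bar P$ embeds into $K|\lambda^+$. So $P$ is a mouse by Fact 2.1. It is a good $\lambda$-mouse because $j$ fixes $\lambda$ and a thick set.

Compare to obtain $i:K|\lambda^+\to Q$ and $k:P\to Q$. By Fact 2.1, both maps belong to $K$. The maps $i$ and $k\circ j$ agree on a thick set, and hence on $\theta$ by Corollary 4.2(2). So $j\restriction\theta=(k^{-1}\circ i)\restriction\theta\in K$.

For the last assertion, let $N$ be a mouse as in (2). We showed that $N$ embeds into $K|\lambda^+$. By (1), the latter has universe $H_{\lambda^+}$, so it has no proper elementary substructure of size $\lambda^+$. The embedding is therefore onto, and is the identity. ∎

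By Fact 2.1, condition (2) holds inside $K$, witnessed by its own levels. So $K\models\mathrm{Min}$, and $K^K=K$ as premice.

## 6. Rigidity and uniqueness

**Proof of Theorem D.** We may assume $\theta$ is an uncountable limit cardinal. Choose $\lambda$ as in Lemma 4.1 and a strong limit cardinal $\mu>\lambda$. Let $\alpha\ge\mu+\omega$, and let $j:V_\alpha^K\to V_\beta^K$ be elementary.

By $K^K=K$ and Fact 2.2(2) applied in $K$, we have $j(K|\mu)=K|j(\mu)$. So $j$ restricts to a premouse embedding $K|\lambda^+\to K|j(\lambda^+)$, and $j(\lambda^+)$ is a $K$-cardinal. Apply Corollary 4.2(1). ∎

**Lemma 6.1.** If $M$ is an inner model and $K\sqsubseteq M\sqsubseteq K$, then $M=K$.

*Proof.* Fix $\xi$, and choose $\theta$ so that $V_\xi^K$ is coded in $K$ by a bounded subset of $\theta$. For large $\alpha$, take elementary maps $e:V_\alpha^K\to V_\beta^M$ and $e':V_\beta^M\to V_\gamma^K$. By Theorem D, $e'\circ e$ is the identity on $\theta$, and hence so is $e$. Thus $e$ fixes the code, and $V_\xi^K=e(V_\xi^K)=V_\xi^M$. ∎

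**Proof of Theorem A.** $K$ is close and satisfies Min. Let $P$ be any close inner model of Min. It satisfies NW, so $P=K^P$ by Theorem C. Thus $K\sqsubseteq P$ by Proposition 3.6.

If $M$ also has the stated property, then $K\sqsubseteq M\sqsubseteq K$. So $M=K$ by Lemma 6.1. ∎

**Proof of Theorem B.** Apply (c) with $W=K^M$. Since $M^W\subseteq W$, condition (4) of Theorem 5.1 holds in $M$. So $M=K^M$, and $K\sqsubseteq M$ by Proposition 3.6.

We claim that $M^K=K$. Let $\vartheta$ give the local definition. If the claim fails, then $H_\mu^K\not\models\forall x\,\vartheta(x)$ for some strong limit cardinal $\mu$ of $K$. Since $K\sqsubseteq M$, the same failure occurs at a strong limit cardinal of $M$. This contradicts (a).

Now (b), with $W=K$, gives $M\sqsubseteq K$. So $M=K$ by Lemma 6.1.

Conversely, the definition of $K$ is local and gives a close model by Fact 2.2. We have proved (a), and (b) is Proposition 3.6. Condition (c) follows from the proof of (2)⇒(3) in Theorem 5.1, carried out in $K$. ∎

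## 7. Global embeddings can fail

We prove Theorem E. Assume $M_1^\#$ is fully iterable. Let $\delta$ be the Woodin cardinal of $M_1$, and put $N=M_1|\delta$, so $M_1=L[N]$. We use these known facts.

* $N\models\mathrm{ZFC}+\mathrm{NW}$, and $K^N=N$ as premice (Steel; see [Sch, §1]).
* By soundness of $M_1^\#$, each element of $M_1|\delta^{+M_1}$ is definable over $M_1|\aleph_{n+1}$ from $\aleph_1,\dots,\aleph_n$ for all large $n$. These are the alephs of $V$.
* No model of ZFC has a nontrivial definable elementary embedding between two of its set-forcing grounds [HKP].
* Suppose $\delta$ is inaccessible and $G\subseteq\delta$ is *fat*: its intersection with each club contains closed sets of every successor order type below $\delta$. Then a forcing adds a club contained in $G$ and no new sequences of ordinals of length $<\delta$ [AS].

### Step 1: an iterate that is a ground

We use Woodin's genericity iteration [St2, §7], which also produces grounds of $M_1$ in [FuS]. Let $A\subseteq\delta$ be the canonical code of $N$. Use the extender algebra with $\delta$ generators, with axioms induced by the total extenders on the sequence of inaccessible natural length.

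Build a normal tree $\mathcal T$ on $M_1$ by its strategy. First use the order zero measure on the least measurable. Afterwards always use the least extender inducing an axiom false of $A$. The tree does not drop. Its initial segments of length $<\delta$ are computed in $N$, by Fact 2.1 there.

The process cannot stop before $\delta$. Otherwise $A$ would be generic over the last model, and $M_1$ would define a nontrivial embedding into one of its grounds.

Let $P$ be the common part model of $\mathcal T\restriction\delta$. It has height $\delta$. It is $\Sigma_2$-definable over $N$, since each proper initial segment of the construction can be verified in a sufficiently large level of $N$. Let $b$ be the branch chosen at stage $\delta$, with embedding $i$.

We have $i(\delta)=\delta$. Otherwise $\delta$ is not Woodin in $\mathcal M_b$, and by 1-smallness the $Q$-structure of $b$ is a level of $L[P]$. Uniqueness and absoluteness of the branch with that $Q$-structure give $b\in M_1$. Also $i$ is continuous at $\delta$, so it sends some smaller ordinal to at least $\delta$. Woodin's termination argument, run in $M_1$ at the regular cardinal $\delta$, now gives a contradiction.

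Thus $i:M_1\to L[P]$. No axiom of the extender algebra of $L[P]$ is false of $A$, so $L[P]$ is a ground of $M_1=L[P][A]$. By elementarity $K^P=P$. The first extender used ensures $P\ne N$. Each restriction $i\restriction(N|\alpha)$ with $\alpha<\delta$ is given by a proper initial segment of $b$, and so belongs to $M_1$. Since $\mathcal T$ is countable in $V$, $i$ fixes every $\aleph_n$.

### Step 2: a fat set

In $M_1$, let $G$ be the set of singular cardinals $\lambda<\delta$ that are singular in $P$ and satisfy $\lambda^{+P}=\lambda^{+M_1}$. We show that $G$ is fat in $M_1$.

Let $\omega\le\alpha<\delta$, and let $C\in M_1$ be club in $\delta$, with $\min C>\alpha$. Choose $n$ so that $C$ and $P$ are definable over $M_1|\aleph_{n+1}$ from $s=\{\aleph_1,\dots,\aleph_n\}$. Put
$$D=\{\xi<\delta:\operatorname{Hull}^{M_1|\aleph_{n+1}}(\xi\cup s)\cap\delta=\xi\}.$$
This is a club in $M_1$ consisting of limit points of $C$. The set $i(D)$ has the same definition over $L[P]|\aleph_{n+1}$. That structure is definable over $M_1|\aleph_{n+1}$ from $s$, so $D\subseteq i(D)$.

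Let $\mu$ be the least $M_1$-inaccessible in $D$. Then $i(\mu)$ is the least $L[P]$-inaccessible in $i(D)$, so $i(\mu)=\mu$. Therefore
$$Z=\{\lambda\in C\cap\mu:\lambda\text{ is an }M_1\text{-cardinal and }i[\lambda]\subseteq\lambda\}$$
is a club in $\mu$ belonging to $M_1$.

Let $\lambda\in Z$ be singular in $M_1$. The map $X\mapsto i(X)\cap\lambda$ is an injection in $M_1$ from $\mathcal P(\lambda)^{M_1}$ into $\mathcal P(\lambda)^P$. So $\lambda^{+P}=\lambda^{+M_1}$. If $X\in M_1$ is cofinal in $\lambda$ of order type $\eta<\lambda$, then $i(X)\cap\lambda\in P$ is cofinal of order type at most $i(\eta)<\lambda$. Hence $\lambda\in G$.

The first $\alpha+1$ limit points of $Z$ are singular in $M_1$. They form the required closed subset of $G\cap C$.

### Step 3: making $P$ close

Force over $M_1$ a club $C=\{c_\xi:\xi<\delta\}\subseteq G$ without adding sequences of length $<\delta$. Then let $g$ be generic for the product, with supports bounded in $\delta$, of
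$$\operatorname{Col}(\omega,c_0^+)\quad\text{and}\quad\operatorname{Col}(c_\xi^{++},c_{\xi+1}^+)\quad(\xi<\delta).$$
Successors here are those of $M_1$.

By GCH, at each $\xi$ the product factors into a part of size at most $c_\xi^+$ and a ${<}c_\xi^{++}$-closed part. By Easton's lemma, every new $c_\xi^+$-sequence of ordinals is added by the small part. So $\delta$ remains inaccessible and each $c_\xi^{++}$ is preserved.

For limit $\xi$, it follows that $c_\xi$ is preserved. So is $c_\xi^+$: otherwise its new cofinality would be below the singular cardinal $c_\xi$, and a factor of size $<c_\xi$ would have singularized it. All other cardinals in $(\omega,\delta)$ are collapsed.

Let $V^*=V_\delta^{M_1[C][g]}$. Its uncountable limit cardinals are exactly the $c_\xi$ for limit $\xi$, and these lie in $G$. So $V^*$ has no measurable cardinal, and $P$ is close in $V^*$.

Each rank initial segment of $V^*$ is a rank initial segment of a set-generic extension of $N$. A failure of NW would be witnessed by $L[B]$ for a set of ordinals $B$. Thus Fact 2.2 gives $V^*\models\mathrm{NW}$ and $K^{V^*}=N$. By local definability, $P=K^P$ is $\Sigma_2$-definable in $V^*$.

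### Step 4: there is no embedding

Suppose $e:N\to P$ is elementary and definable over $V^*$. Then $e\in M_1[C][g]$. It preserves the extender sequences, since $K^N=N$ and $K^P=P$. It is nontrivial, since $N\ne P$.

Form the ultrapower of $M_1$ by the extender of $e$, using functions whose domains are ordinals below $\delta$. Suppose $\langle[a_n,f_n]:n<\omega\rangle\in M_1[C][g]$ is a descending sequence in it. Since $\delta$ is regular there, we can take an elementary substructure $Y$ of a large level of $M_1$ that contains all $f_n$, has size $<\delta$, and satisfies $Y\cap\delta=\bar\delta<\delta$.

The collapse of $Y$ is a level of $L[N|\bar\delta]$ of height below $\delta$. So the collapsed functions $\bar f_n$ belong to $N$. They have the same domains and pointwise membership relations as the $f_n$. Then $\langle e(\bar f_n)(a_n):n<\omega\rangle$ is $\in$-descending, a contradiction.

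The ultrapower is therefore wellfounded. Since $\delta$ is regular in $M_1$, the ultrapower map sends $N$ to $P$. It is thus a nontrivial elementary embedding $M_1\to L[P]$ definable in $M_1[C][g]$. Both models are grounds of $M_1[C][g]$, contradicting [HKP]. So $V^*$ and $W=P$ witness Theorem E. ∎
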